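\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Conf}{Conf}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hh}{\hat h}
\newcommand{\X}{\mathcal X}
\newcommand{\ck}{\mathfrak c}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Teichm\"uller Type Theorem for Extremal Quasiconformal Mappings in Space}
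\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Teichm\"uller's theorem holds on open sets of data for mappings of least trace dilation in dimension $n\ge3$. Every closed oriented Riemannian manifold admits a nonempty open set of metrics for which the extremal mapping is unique up to conformal automorphisms, is a smooth diffeomorphism of constant dilation, and is determined by a transverse traceless tensor. We also prove uniqueness and real analyticity of extremals for boundary data near a nondegenerate affine map, and we show that neither theorem extends to all data.
\end{abstract}
\maketitle

\section{Introduction}

An orientation preserving homeomorphism $u$ between Riemannian $n$-manifolds is quasiconformal (qc) if it belongs to $W^{1,n}_{loc}$ and its \emph{trace dilation}
\[
\K(u)=\|\K_u\|_{L^\infty},\qquad \K_u=\frac{|du|}{(\det du)^{1/n}},
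\]
is finite. Here $|\cdot|$ is the Hilbert--Schmidt norm, so that $\K_u\ge\sqrt n$ with equality exactly where $du$ is conformal. We write $\K(u,D)$ for the dilation of $u|_D$. A qc mapping is \emph{extremal} if it has the least dilation in its homotopy class, or among the mappings with its boundary values.

For $n=2$ the extremal problem is well understood. Teichm\"uller's theorem \cite{T,Ah} states that each homotopy class of homeomorphisms between closed Riemann surfaces of genus at least two contains exactly one extremal. Unless it is conformal, this mapping has constant dilation and is described by a holomorphic quadratic differential. The work of Hamilton \cite{H1} and Strebel \cite{St} leads to the same conclusion for smooth boundary data in the disk.

In higher dimensions extremals can still be obtained by compactness, but little is known about their structure. Explicit configurations are treated by Gehring and V\"ais\"al\"a \cite{GV}. The extremality of affine mappings, for several dilations, is studied by Agard and Fehlmann \cite{Ag,AF,Fe}, and Farb and Looijenga \cite{FL} have recently solved related problems on flat tori. Capogna and Raich \cite{CR} approached the general problem through an Aronsson type system $L_\infty u=0$, the formal limit of the Euler--Lagrange systems of $\int\K_u^{np}$. They proved that $C^2$ local extremals solve it and conjectured the converse, which was disproved by Katzourakis \cite{K}. We know of no earlier result in dimension $n\ge3$ that gives uniqueness or regularity of extremals for an open set of data.

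\bigskip

The present paper proves results of this kind. To state them we need some definitions. Let $S(A)=\frac12(A+A^T)-\frac1n(\tr A)I$ be the Ahlfors operator \cite{Ah2}. With a diffeomorphism $u$ we associate the traceless symmetric tensor
\[
\tau_u=\frac{n\,S(du\,du^T)}{|du|^2}\circ u^{-1}
\]
on the target. A traceless symmetric tensor $\varphi$ is \emph{transverse traceless} (TT) if $\dv\varphi=0$. On a surface, the TT tensors are the real parts of the holomorphic quadratic differentials.

\begin{dfn}
An orientation preserving $C^1$ diffeomorphism $u$ is a \emph{Teichm\"uller mapping} if $\K_u$ is a constant larger than $\sqrt n$ and
\begin{equation}\label{teich}
\dv(\lambda\tau_u)=0
\end{equation}
holds weakly for some positive continuous function $\lambda$ on the target.
\end{dfn}

For $n=2$ this is the classical notion, away from the zeros of the differential. The system $L_\infty u=0$ says only that $\tau_u\nabla(\K_u\circ u^{-1})=0$. On the other hand, the Euler--Lagrange system of $\int\K_u^{np}$ is \eqref{teich} with $\lambda\circ u=\K_u^{np}/\det du$. Thus \eqref{teich} keeps a weight which the formal limit discards.

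Throughout the paper $(M,h)$ is a smooth, closed, connected, oriented Riemannian manifold of dimension $n\ge3$, and $\Conf$ is its group of orientation preserving conformal automorphisms. Tensors on $M$ are smooth, and spaces of tensors carry the $C^\infty$ topology. If $\varphi$ is a nowhere vanishing TT tensor and $K>\sqrt n$, there is exactly one positive function $\lambda$ such that
\begin{equation}\label{ray}
P=I+\varphi/\lambda\ \text{ is positive definite and }\ \det P=n^nK^{-2n}.
\end{equation}
We set $g_{\varphi,K}=h(P^{-1}\cdot,\cdot)$. Then $\id:(M,g_{\varphi,K})\to(M,h)$ is a Teichm\"uller mapping of dilation $K$. We call $\hh=\lambda^{2/n}h$ its \emph{Teichm\"uller metric}.

\begin{dfn}
A traceless symmetric tensor $\varphi$ is \emph{regular} if the vector fields of the form $\varphi e$, with $e$ a smooth vector field, together with their brackets $[\varphi e,\varphi e']$, span every tangent space.
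\end{dfn}

Invertible tensors are regular, and regular tensors vanish nowhere. Our main result is the following.

\begin{thrm}\label{main}
\begin{enumerate}
\item The regular TT tensors form an open dense subset of the space of TT tensors of $(M,h)$.
\item For each regular TT tensor $\varphi$ there is $K_0(\varphi)>\sqrt n$ with the following property. Let $K>\sqrt n$ and suppose that either
\begin{itemize}
\item[(a)] $K<K_0(\varphi)$, or
\item[(b)] the Teichm\"uller metric of $(\varphi,K)$ has nonpositive sectional curvature.
\end{itemize}
Then for every metric $g$ in a neighborhood of $g_{\varphi,K}$ there is a smooth Teichm\"uller mapping $f:(M,g)\to(M,h)$ isotopic to the identity. Every qc mapping $v:(M,g)\to(M,h)$ homotopic to the identity satisfies
\[
\K(v)\ge\K(f),
\]
with equality only if $v=\gamma\circ f$ for some $\gamma\in\Conf$.
\end{enumerate}
\end{thrm}

So on \emph{every} $(M,h)$, including spheres and hyperbolic manifolds, Teichm\"uller's theorem holds on a nonempty open set of metrics $g$. No regularity beyond quasiconformality is required of the competitors. Case (b) allows arbitrarily large dilation, for instance for constant invertible $\varphi$ on a flat torus. The next theorem, which needs no smallness or curvature hypothesis, shows that \eqref{teich} is forced.

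\begin{thrm}\label{necessity}
If a smooth diffeomorphism $f:(M,g)\to(M,h)$ is extremal in its homotopy class and $\tau_f$ is regular, then $f$ is a Teichm\"uller mapping.
\end{thrm}

We also treat the boundary value problem of \cite{CR}. Here a competitor in a bounded domain $D\subset\R^n$ is a qc mapping of $D$ into $\R^n$ which is continuous on $\bar D$.

\begin{thrm}\label{dirichlet}
Let $\Om\subset\R^n$, $n\ge2$, be a smooth bounded domain and $0<\al<1$. Let $A$ be a linear map with $\det A>0$ and $S(A^TA)$ invertible. If $u_0$ is sufficiently close to $A$ in $C^{1,\al}(\bar\Om,\R^n)$, then there is a Teichm\"uller mapping $u\in C^{1,\al}(\bar\Om,\R^n)$, real analytic in $\Om$, with $u=u_0$ on $\p\Om$. For every subdomain $D\subseteq\Om$ and every competitor $v\ne u|_D$ with $v=u$ on $\p D$,
\[
\K(v,D)>\K(u,D).
\]
\end{thrm}

At nondegenerate points this yields the characterization of local extremals that was sought in \cite{CR}.

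\begin{cor}\label{local}
Let $u$ be an orientation preserving $C^{1,\al}$ diffeomorphism near $x_0\in\R^n$, with $S(du^Tdu)$ invertible at $x_0$. Then $u$ is extremal for its boundary values in all sufficiently small balls centered at $x_0$ if and only if it is a Teichm\"uller mapping near $x_0$. In that case $u$ is real analytic near $x_0$.
\end{cor}

In contrast with the planar theory, some restriction on the data is unavoidable.

\begin{prop}\label{fail}
Let $n\ge3$.
\begin{enumerate}
\item If $\det A>0$ and $S(A^TA)$ is singular, there are $u_0$ arbitrarily close to $A$ in $C^\infty(\bar\Om,\R^n)$ whose boundary values have either infinitely many extremal extensions, or none in $C^1(\bar\Om,\R^n)$.
\item On the flat torus $(\R^n/\mathbb Z^n,h)$ there are metrics $g$ arbitrarily close to $h$ for which the extremal homotopic to the identity is not unique up to $\Conf$.
\item If $n\ge4$, there is a smooth Teichm\"uller mapping $f$ between closed manifolds, with $\tau_f$ regular, which is not extremal.
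\end{enumerate}
\end{prop}

The proofs use two ideas. For uniqueness, a Teichm\"uller mapping is $n$-harmonic into its Teichm\"uller metric, and we show that it minimizes the energy in a suitable class. In the plane this point of view goes back to Gerstenhaber and Rauch \cite{GR}. For existence, the linearization of \eqref{teich} under the constraint $\K_u=const$ is a Stokes system in which the variation of $\log\lambda$ is the pressure. This system is elliptic where $\tau_u$ is invertible. Many manifolds, such as the even dimensional spheres, carry no invertible traceless symmetric tensor, so that degeneracy cannot be avoided. Regularity of $\varphi$ makes the system subelliptic, and the Nash--Moser theorem then applies.

Measure valued multipliers are familiar in $L^\infty$ variational problems \cite{AK,KM}, and the first step in the proof of Theorem \ref{necessity} is of that type. Combining the implicit function theorem with polyconvexity, as in Section \ref{sec:dir}, is an idea that K. Zhang \cite{Z} used in elastostatics. Our results concern the trace dilation only. We do not know whether Teichm\"uller's theorem holds for a dense set of metrics.

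\section{Preliminaries}

For a vector field $X$ we regard $\nabla X$ as the endomorphism $e\mapsto\nabla_eX$, and we write $\ip AB=\tr(AB^T)$. The endomorphism $S(\nabla X)$ is unchanged when $h$ is replaced by a conformal metric. Hence a traceless symmetric $\tau$ is divergence free for $\lambda^{2/n}h$ if and only if $\lambda\tau$ is divergence free for $h$. The kernel $\ck$ of $X\mapsto S(\nabla X)$ is the finite dimensional Lie algebra of $\Conf$. We let $\X$ be its orthogonal complement in $L^2(h)$ and $\Pi$ the orthogonal projection onto $\X$.

If $v$ is a diffeomorphism and $P=I+\tau_v$, then $P\circ v$ is a multiple of $dv\,dv^T$, $\tr P=n$, and $\K_v^{2n}=n^n/\det (P\circ v)$. Let $w_s$ be the flow of a vector field $X$ on the target and $E=\nabla X$. Differentiating $dw_s\,P\,dw_s^T$ at $s=0$ gives
\begin{align}
\frac d{ds}\log\K_{w_s\circ v}&=\frac1n\ip{\tau_v}{E}\circ v,\label{varK}\\
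\frac d{ds}\tau_{w_s\circ v}&=\Lambda X:=EP+PE^T-\frac2n\ip PE P-\nabla_XP.\label{vartau}
\end{align}
We will also use the elementary inequality
\begin{equation}\label{convex}
|B+E|^n-|B|^n-n|B|^{n-2}\ip BE\ge c_n\big(|B|^{n-2}|E|^2+|E|^n\big).
\end{equation}

For traceless symmetric $\varphi\neq0$, the function $s\mapsto-\log\det(I+s\varphi)$ is strictly convex, vanishes to second order at $0$, and tends to infinity at a finite positive $s$. So \eqref{ray} has a unique solution $\lambda$, which is a smooth function of $\varphi(x)$ and $K$.

\begin{lemma}\label{small}
Let $\varphi_j\to\varphi$ with $\varphi$ nowhere zero, and let $K_j\to\sqrt n$. Then $P_j\to I$, and $t_j\lambda_j\to|\varphi|$ for suitable constants $t_j>0$, both in $C^\infty$.
\end{lemma}

\begin{proof}
The quantity $t=(-2\log\det P)^{1/2}$ depends only on $K$. Write $1/\lambda=ts/|\varphi|$. Then $s$ solves $-2t^{-2}\log\det(I+ts\varphi/|\varphi|)=1$. The left side extends smoothly to $t=0$ with value $s^2$. Thus $s$ is a smooth function of $(t,\varphi/|\varphi|)$, equal to $1$ at $t=0$.
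\end{proof}

The following compactness property is classical \cite{LF,V}. We recall the argument.

\begin{lemma}\label{compact}
Let $g_j\to g$, and let $v_j:(M,g_j)\to(M,h)$ be qc with $\limsup\K(v_j)\le K$. If $M$ is not homeomorphic to $S^n$, a subsequence of $v_j$ converges uniformly to a qc mapping $v:(M,g)\to(M,h)$ with $\K(v)\le K$. If $K=\sqrt n$, the same holds on any $M$ after replacing $v_j$ by $\gamma_j\circ v_j$ for suitable $\gamma_j\in\Conf$.
\end{lemma}

\begin{proof}
A uniform limit has degree one, so it is nonconstant and therefore qc. The bound on the dilation persists because the $n$-energy is weakly lower semicontinuous and the Jacobians converge weakly. If the $v_j$ are not equicontinuous, rescaling as in \cite{Mi} gives a qc embedding $\R^n\to M$ of dilation at most $K$. Isolated points are removable, so it extends to a homeomorphism $S^n\to M$. When $K=\sqrt n$ this homeomorphism is conformal and smooth \cite{LS}, and normalizing $v_j$ at three points by M\"obius transformations gives equicontinuity.
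\end{proof}

\section{Transverse traceless tensors and the Euler--Lagrange system}

\begin{proof}[Proof of Theorem \ref{necessity}]
Let $\tau=\tau_f$ and let $Z$ be the set where $\K_f\circ f^{-1}$ attains its maximum. By \eqref{varK} and extremality, no vector field satisfies $\ip\tau{\nabla X}<0$ everywhere on $Z$. The Hahn--Banach theorem gives a probability measure on $Z$ which annihilates all the functions $\ip\tau{\nabla X}$. Viewed as a distribution $\lambda$ on $M$, it satisfies $\dv(\lambda\tau)=0$, that is, $\tau\nabla\lambda=-\lambda\dv\tau$.

So for each field $V=\tau e$ we have $V\lambda=a_V\lambda$ with $a_V$ smooth. For two such fields, $[V,W]\lambda=(Va_W-Wa_V)\lambda$. Since $\tau$ is regular, $d\lambda=\lambda\omega$ for a smooth one-form $\omega$. It follows that $\lambda$ is smooth and, not being identically zero, vanishes nowhere. Hence $Z=M$ and \eqref{teich} holds.
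\end{proof}

Next we show that regular TT tensors are plentiful. The operator $S^*S$, where $SX=S(\nabla X)$, is elliptic. Consequently every traceless symmetric tensor, smooth or distributional, is the sum of a TT tensor and a tensor $SY$ \cite{Y}. The projection onto the TT part is self-adjoint and bounded on every Sobolev space. Let $\mathcal J_x$ be the space of $1$-jets at $x$ of traceless symmetric tensors whose divergence vanishes at $x$.

\begin{lemma}\label{jets}
Every element of $\mathcal J_x$ is the $1$-jet of a TT tensor on $M$.
\end{lemma}

\begin{proof}
Let $T$ be a linear functional on $1$-jets at $x$ which annihilates all TT tensors. As a distribution, $T=SY$, and $Y$ is a conformal Killing field on $M\setminus\{x\}$. For $n\ge3$, conformal Killing fields correspond to parallel sections of a smooth connection on a vector bundle of finite rank \cite{Ge}. A parallel section over a punctured ball extends across the puncture. Subtracting an element of $\ck$, we may therefore assume that $Y$ is supported at $x$.

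The symbol of $S$ is injective, so the order of $T$ exceeds that of $Y$ by one. Thus $Y=a\delta_x$ and $T(\varphi)=-\ip a{\dv\varphi(x)}$. So $T$ annihilates $\mathcal J_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Openness is clear. Modulo the image of $\varphi$ we have $[\varphi a,\varphi b]\equiv(\nabla_{\varphi a}\varphi)b-(\nabla_{\varphi b}\varphi)a$. So regularity fails at $x$ exactly when there is a unit vector $\xi$ such that
\begin{equation}\label{bad}
\varphi\xi=0\quad\text{and}\quad(a,b)\mapsto\ip{(\nabla_{\varphi a}\varphi)\xi}{b}\ \text{ is symmetric.}
\end{equation}
We claim that these jets form a semialgebraic set of codimension greater than $n$ in $\mathcal J_x$.

The condition $\varphi(x)=0$ has codimension $\frac12n(n+1)-1>n$. Suppose that $\varphi(x)$ has kernel of dimension $r\ge1$ and image $U$ of dimension $s=n-r\ge1$. This condition has codimension $\frac12r(r+1)$. Fix a unit vector $\xi$ in the kernel. The derivatives $\nabla_a\varphi$ with $a\perp\xi$ can be prescribed freely, since $\nabla_\xi\varphi$ can then be chosen to make the divergence vanish. Hence the linear map $U\ni a\mapsto(\nabla_a\varphi)\xi\in T_xM$ is arbitrary. Condition \eqref{bad} confines this map to a subspace of dimension $\frac12s(s+1)$ in a space of dimension $ns$. As $\xi$ depends on $r-1$ parameters, the total codimension is at least
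\[
\tfrac12r(r+1)+ns-\tfrac12s(s+1)-(r-1)=\tfrac12n(n-1)+1>n.
\]
This proves the claim.

By Lemma \ref{jets} and compactness, there is a finite dimensional space $\mathcal W$ of TT tensors whose $1$-jets fill $\mathcal J_x$ for every $x$. For any TT tensor $\varphi$, the map $(x,w)\mapsto j^1_x(\varphi+w)$ is a submersion from $M\times\mathcal W$ to the bundle $\mathcal J$. The preimage of the jets \eqref{bad} is a countable union of submanifolds of dimension less than $\dim\mathcal W$. Therefore $\varphi+w$ is regular for almost every $w\in\mathcal W$.
\end{proof}

\section{Extremal mappings with prescribed boundary values}\label{sec:dir}

Set $F_\kappa(B)=|B|^n-\kappa\det B$, so that $\K_v^n\le\kappa$ means $F_\kappa(dv)\le0$. If $\det B>0$ and $F_\kappa(B)=0$, then
\begin{equation}\label{Fprime}
F_\kappa'(B)=n|B|^{n-2}S(BB^T)B^{-T}=n|B|^{n-2}B^{-T}S(B^TB).
\end{equation}
Changing variables in the weak form of \eqref{teich}, and writing $\lambda$ for $\lambda\circ u$, we see that Teichm\"uller mappings between Euclidean domains are the nonconformal diffeomorphic solutions of
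\begin{equation}\label{system}
\dv\big(\lambda F_\kappa'(du)\big)=0,\qquad F_\kappa(du)=0,\qquad\lambda>0.
\end{equation}

\begin{lemma}\label{calib}
If $\det A>0$, there is $\delta>0$ with the following property. Let $(u,\lambda,\kappa)$ solve \eqref{system} in a bounded domain $D$, with $u\in C^1(D)\cap C(\bar D)$ and $|du-A|+|\lambda-1|\le\delta$. If a competitor $v$ satisfies $v=u$ on $\p D$ and $\K(v,D)^n\le\kappa$, then $v=u$.
\end{lemma}

\begin{proof}
We have $\int_D|dv|^n\le\kappa|v(D)|<\infty$, so $\psi=v-u\in W_0^{1,n}(D)$. With $E=d\psi$, the system \eqref{system} gives
\[
0\ge\int_D\lambda F_\kappa(dv)=\int_D\lambda\big[F_\kappa(du+E)-F_\kappa(du)-\ip{F_\kappa'(du)}E\big].
\]
By \eqref{convex}, the term $|B|^n$ of $F_\kappa$ contributes at least $c\int_D(|E|^2+|E|^n)$. The determinant contributes a sum of terms $\pm\kappa\int_D\lambda\,m(du)\,m'(E)$, where $m'$ is a minor of order at least two and $m$ is the complementary minor. Since $\int_Dm'(E)=0$, we may replace $\lambda\,m(du)$ by $\lambda\,m(du)-m(A)$. These terms are therefore bounded by $C\delta\int_D(|E|^2+|E|^n)$. The constants $c,C$ depend only on $A$, so $E=0$ if $\delta$ is small.
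\end{proof}

\begin{proof}[Proof of Theorem \ref{dirichlet}]
Fix $x_*\in\p\Om$. We look for $z=(\psi,\lambda,\kappa)$ with $\psi\in C^{1,\al}(\bar\Om,\R^n)$ vanishing on $\p\Om$, $\lambda\in C^{0,\al}(\bar\Om)$, $\lambda(x_*)=1$, and $\kappa\in\R$. With $u=u_0+\psi$, put
\[
\mathcal F(z,u_0)=\Big(\dv\big(\lambda F'_\kappa(du)\big),\ F_\kappa(du)\Big)\in\big(\dv C^{0,\al}\big)\times C^{0,\al},
\]
where $\dv C^{0,\al}$ has the quotient norm. This map vanishes at $z_A=(0,1,\K_A^n)$, $u_0=A$, and is real analytic nearby.

Let $\sigma=F'_{\K_A^n}(A)$, which is invertible by \eqref{Fprime}. Let $H$ be the Hessian of $|B|^n$ at $A$, which is positive definite. Since cofactor matrices of gradients are divergence free, the derivative of $\mathcal F$ with respect to $z$ at this point is
\[
L(\psi,\nu,\dot\kappa)=\big(\dv(H\,d\psi)+\sigma\nabla\nu,\ \dv(\sigma^T\psi)-\dot\kappa\det A\big).
\]
To solve $L(\psi,\nu,\dot\kappa)=(\dv G,q)$ we must take $\dot\kappa=-(|\Om|\det A)^{-1}\int_\Om q$. Then $w=\sigma^T\psi$ has to satisfy
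\[
\dv\big(\sigma^{-1}H(\sigma^{-T}dw)\big)+\nabla\nu=\dv(\sigma^{-1}G),\qquad\dv w=q+\dot\kappa\det A,\qquad w|_{\p\Om}=0.
\]
This is a Stokes system with constant positive definite coefficients, and the prescribed divergence has mean zero. For $C^{0,\al}$ data such a system has a solution $(w,\nu)\in C^{1,\al}(\bar\Om)\times C^{0,\al}(\bar\Om)$, unique up to a constant in $\nu$ \cite{GM}. Thus $L$ is an isomorphism.

The implicit function theorem gives a solution $z$ of \eqref{system} with $\|z-z_A\|\le C\|u_0-A\|_{C^{1,\al}}$. Being $C^1$ close to $A$ on a smooth domain, $u$ is a diffeomorphism. Lemma \ref{calib} gives the strict inequality in every subdomain.

To prove analyticity we use the parameter trick of Angenent \cite{An}. Choose an open ball $\mathcal B$ about $z_A$ on which $\|D_z\mathcal F-L\|<(4\|L^{-1}\|)^{-1}$ for all $u_0$ near $A$. Take $\|u_0-A\|_{C^{1,\al}}$ small compared with the radius of $\mathcal B$. Given $x_0\in\Om$, let $\chi\in C_0^\infty(\Om)$ equal $1$ near $x_0$, and set $\theta_a(x)=x+\chi(x)a$ for small $a\in\R^n$. By the Piola identity, $z_a=(u\circ\theta_a-u_0,\lambda\circ\theta_a,\kappa)$ is a zero of
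\[
\mathcal F_a(\psi,\lambda,\kappa)=\Big(\dv\big(\lambda F'_\kappa(B_a)\cof d\theta_a\big),\ F_\kappa(B_a)\Big),\qquad B_a=d(u_0+\psi)\,(d\theta_a)^{-1}.
\]
For small $a$ we have $z_a\in\mathcal B$ and $\|D\mathcal F_a-L\|<(2\|L^{-1}\|)^{-1}$ on $\mathcal B$, so $z_a$ is the only zero in $\mathcal B$. The map $\mathcal F_a$ is jointly analytic in $a$ and $z$. By the analytic implicit function theorem $a\mapsto z_a$ is analytic, and hence so is $a\mapsto u(\theta_a(x_0))=u(x_0+a)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
As $r\to0$, the mappings $r^{-1}(u(x_0+r\,\cdot)-u(x_0))$ converge to $du(x_0)$ in $C^{1,\al}$ of the closed unit ball. If they are extremal, then for small $r$ they coincide with the analytic Teichm\"uller mappings of Theorem \ref{dirichlet}. Conversely, if $u$ solves \eqref{system}, normalize $\lambda(x_0)=1$ and apply Lemma \ref{calib} with $A=du(x_0)$.
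\end{proof}

\section{Unique extremality of Teichm\"uller mappings}

We call $(\hh,P)$ a \emph{Teichm\"uller pair} if $\hh$ is conformal to $h$ and $P$ is a positive definite symmetric tensor with $\tr P=n$, $\det P$ constant, and $\dv_{\hh}P=0$. Each $(\varphi,K)$ gives such a pair by \eqref{ray}, and so does $P=I$ with any $\hh$. In this section norms, derivatives, curvature and integrals refer to $\hh$. Set
\[
N_P(B)=\big(\tfrac1n\tr(BPB^T)\big)^{n/2},\qquad\mathcal E(v)=\int_MN_P(dv).
\]
We measure the dilation of $v$ from the metric $h(P^{-1}\cdot,\cdot)$ to $h$. The inequality $\K(v)\le\K(\id)$ is then equivalent to $N_P(dv)\le\det dv$ almost everywhere. Hence
\begin{equation}\label{energy}
\K(v)\le\K(\id)\quad\Longrightarrow\quad\mathcal E(v)\le\mathrm{Vol}(M,\hh)=\mathcal E(\id).
\end{equation}

We have $N_P'(I)=P$ and $N_P''(I)[E,E]=\tr(EPE^T)+\frac{n-2}n\ip PE^2$. For $v=\exp X$, the vector $dv\,e$ is the value at time one of the Jacobi field with initial data $(e,\nabla_eX)$. After parallel transport this gives
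\begin{equation}\label{jacobi}
dv=I+\nabla X-\tfrac12R(\cdot,X)X+O\big(|X|^3+|X|^2|\nabla X|\big).
\end{equation}
Thus the first variation $\int\ip P{\nabla X}$ of $\mathcal E$ at the identity vanishes, and the second variation is
\begin{equation}\label{Q}
Q(X,Y)=\int_M\ip{(\nabla X)P}{\nabla Y}+\frac{n-2}n\ip P{\nabla X}\ip P{\nabla Y}-\ip P{R(\cdot,X)Y}.
\end{equation}

We say that the pair is \emph{stable} if $Q(X,X)>0$ for all nonzero $X\in\X\cap H^1$. Since $Q(X,X)\ge c\|X\|_{H^1}^2-C\|X\|_{L^2}^2$ for all $X$, Rellich's theorem shows that stability is equivalent to $Q(X,X)\ge c\|X\|^2_{H^1}$ on $\X\cap H^1$. So stability is an open condition. It is unaffected by multiplying $\hh$ by a constant.

There are two basic examples. If $P=I$, Bochner's formula gives $Q(X,X)=2\int|S(\nabla X)|^2$, so the pair is stable. If $\hh$ has nonpositive curvature, then $Q(X,X)\le0$ forces $X$ to be parallel and hence in $\ck$, so again the pair is stable.

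\begin{lemma}\label{rigid}
Let Teichm\"uller pairs $(\hh_j,P_j)$ converge in $C^\infty$ to a stable pair $(\hh,P)$. Let $v_j$ be qc mappings which converge uniformly to the identity and satisfy $\K(v_j)\le\K(\id)$ for the $j$-th pair. Then $v_j\in\Conf$ for large $j$.
\end{lemma}

\begin{proof}
Write a mapping $v$ near the identity as $\exp X_v$, using $\hh_j$. The map $\Conf\ni\gamma\mapsto(I-\Pi)X_{\gamma\circ v}\in\ck$ depends continuously, in the $C^1$ topology, on $v\in C^0$ and on the metric. For $v=\id$ its derivative at $\gamma=\id$ is the identity of $\ck$. After composing with suitable $\gamma_j\to\id$, which does not change dilations, we may thus assume that
\[
v_j=\exp X_j,\qquad X_j\in\X\cap W^{1,n},\qquad\|X_j\|_{L^\infty}\to0.
\]
Suppose that $\e_j=\|X_j\|_{L^2}>0$ along a subsequence.

Put $E_j=\nabla X_j$ and $\beta_j(E)=N_{P_j}(I+E)-1-\ip{P_j}E$. By \eqref{convex}, $\beta_j(E)\ge c(|E|^2+|E|^n)$. We have $N_{P_j}'(I+E)=P_j+O(|E|+|E|^{n-1})$. So \eqref{jacobi} and the convexity of $N_{P_j}$ yield
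\[
N_{P_j}(dv_j)\ge N_{P_j}(I+E_j)-\tfrac12\ip{P_j}{R(\cdot,X_j)X_j}-C|X_j|^2\big(|X_j|+|E_j|+|E_j|^n\big).
\]
The last term is at most $o(1)(|X_j|^2+\beta_j(E_j))$, uniformly on $M$. Integrating, and using \eqref{energy} and $\int\ip{P_j}{E_j}=0$, we obtain
\begin{equation}\label{blow}
(1-o(1))\int\beta_j(E_j)\le\frac12\int\ip{P_j}{R(\cdot,X_j)X_j}+o(\e_j^2).
\end{equation}
Hence $Y_j=X_j/\e_j$ is bounded in $H^1$. A subsequence converges weakly in $H^1$, and strongly in $L^2$, to some $Y\in\X$ with $\|Y\|_{L^2}=1$.

Let $\chi_j$ be the indicator function of $\{|E_j|\le\sqrt{\e_j}\}$. The complement of this set has measure $O(\e_j)$, so $\chi_j\nabla Y_j\to\nabla Y$ weakly in $L^2$. Taylor's formula gives
\[
\e_j^{-2}\beta_j(E_j)\ge\chi_j\big(\tfrac12N''_{P_j}(I)[\nabla Y_j,\nabla Y_j]-C\sqrt{\e_j}\,|\nabla Y_j|^2\big).
\]
Divide \eqref{blow} by $\e_j^2$ and use weak lower semicontinuity. The result is $Q(Y,Y)\le0$, which contradicts stability. So $X_j=0$ for large $j$.
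\end{proof}

We say that $(\varphi,K)$ is \emph{uniquely extremal} if every qc mapping $v:(M,g_{\varphi,K})\to(M,h)$ homotopic to the identity with $\K(v)\le K$ belongs to $\Conf$.

\begin{prop}\label{unique}
For each nowhere vanishing TT tensor $\varphi$ there is $K_0(\varphi)>\sqrt n$ such that, under either hypothesis (a) or (b) of Theorem \ref{main}, all $(\varphi',K')$ near $(\varphi,K)$ are stable and uniquely extremal.
\end{prop}

\begin{proof}
(a) We claim that the conclusion holds for all $(\varphi',K')$ sufficiently close to $(\varphi,\sqrt n)$. This defines $K_0(\varphi)$. Let $(\varphi_j,K_j)\to(\varphi,\sqrt n)$. By Lemma \ref{small}, after rescaling the metrics by constants, the associated pairs converge to the stable pair $(|\varphi|^{2/n}h,I)$. So they are stable for large $j$. Suppose that $v_j\notin\Conf$ and $\K(v_j)\le K_j$. By Lemma \ref{compact}, a subsequence of $\gamma_j\circ v_j$ converges to a mapping $v$ of dilation $\sqrt n$, and $v\in\Conf$ by \cite{LS}. Lemma \ref{rigid}, applied to $v^{-1}\circ\gamma_j\circ v_j$, gives a contradiction.

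(b) We first show that $(\varphi,K)$ itself is uniquely extremal. Let $v$ be homotopic to the identity with $\K(v)\le K$. Lifting the homotopy to the universal cover, we can write $v=\exp X$ with $X\in W^{1,n}\cap C^0$. Set $v_s=\exp(sX)$. In nonpositive curvature the length of a Jacobi field is convex. So at almost every point the function
\[
s\mapsto N_P(dv_s)-1-s\ip P{\nabla X}
\]
is convex, and it vanishes together with its derivative at $s=0$. By \eqref{energy}, its value at $s=1$ has nonpositive integral. It therefore vanishes on $[0,1]$ at almost every point. Its second derivative at $s=0$ is the integrand of $Q(X,X)$, so $\nabla X=0$. Thus $v$ is the time one flow of a Killing field of $\hh$, and $v\in\Conf$.

Now let $(\varphi_j,K_j)\to(\varphi,K)$. Stability holds for large $j$ by openness. Suppose that $v_j\notin\Conf$ are homotopic to the identity and $\K(v_j)\le K_j$. Since $M$ is aspherical, Lemma \ref{compact} gives a subsequential limit $v$, and $v\in\Conf$ by the previous paragraph. Lemma \ref{rigid}, applied to $v^{-1}\circ v_j$, gives a contradiction.
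\end{proof}

\section{Existence of Teichm\"uller mappings}

We use the Nash--Moser theorem in the following form \cite[Theorem III.1.1.3]{H2}. A smooth tame map between tame Fr\'echet spaces, whose derivative has a smooth tame family of right inverses, has a smooth tame right inverse near every point.

Let $\X^\infty$ denote the smooth fields in $\X$, and $\mathcal N$ the smooth functions of mean zero with respect to $h$. Given $(\varphi,K)$, define a second order operator $J$ by $Q(X,Y)=(JX,Y)_{L^2(h)}$. Consider
\begin{equation}\label{stokes}
\mathcal L(X,\nu)=\big(\Pi JX+\varphi\nabla\nu,\ \dv(\varphi X)\big),
\end{equation}
where gradient and divergence refer to $h$. Since $\varphi$ is TT, we have $\dv(\varphi X)=\ip\varphi{\nabla X}$. This vanishes for $X\in\ck$, so $\varphi\nabla\nu\in\X$ and $\mathcal L$ maps $\X^\infty\times\mathcal N$ to itself. The following lemma is proved in the appendix.

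\begin{lemma}\label{linear}
If $\varphi$ is regular and $(\varphi,K)$ is stable, then for all parameters in a neighborhood of $(\varphi,K)$ the operator $\mathcal L$ is bijective, and the inverses form a smooth tame family.
\end{lemma}

\begin{prop}\label{exist}
Let $\varphi$ be regular and $(\varphi,K)$ stable. For every metric $g$ near $g_{\varphi,K}$ there are a TT tensor $\varphi'$, a number $K'$, and a conformal diffeomorphism $w:(M,g_{\varphi',K'})\to(M,g)$. Moreover $(\varphi',K',w)\to(\varphi,K,\id)$ as $g\to g_{\varphi,K}$.
\end{prop}

\begin{proof}
Identify conformal classes with traceless symmetric tensors $\tau>-I$, by associating with $\tau$ the class of $h((I+\tau)^{-1}\cdot,\cdot)$. Define
\[
\Psi(\varphi,K,w)=w_*[g_{\varphi,K}],
\]
which is the tensor $\tau_w$ of $w:(M,g_{\varphi,K})\to(M,h)$. The TT tensors form a tame direct summand of the space of tensors, and the diffeomorphisms form a smooth tame Lie group \cite[Theorem II.2.3.5]{H2}. So $\Psi$ is a smooth tame map, and it suffices to construct a smooth tame family of right inverses for $D\Psi$. Since $\Psi(\varphi,K,w\circ w')=w_*\Psi(\varphi,K,w')$, we only need to do so at the points $(\varphi,K,\id)$.

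Let $\tau=\varphi/\lambda=P-I$. By \eqref{vartau},
\[
D\Psi(\psi,\dot K,X)=\dot\tau+\Lambda X,
\]
where $\dot\tau$ is the derivative of $\tau$ in the direction $(\psi,\dot K)$. Until further notice we compute in the metric $\hh$. Given a traceless symmetric $\eta$, suppose that we can find $X$, a function $\nu$ and a constant $c$ such that $\zeta=\eta-\Lambda X$ satisfies
\begin{equation}\label{goal}
\ip{P^{-1}}\zeta=c,\qquad\dv(\zeta+\nu\tau)=0.
\end{equation}
Then $\psi=\lambda(\zeta+\nu\tau)$ is TT for $h$. Set $\dot K=-cK/(2n)$. Differentiating \eqref{ray} in the direction $(\psi,\dot K)$ gives
\[
\dot\tau=\zeta+(\nu-\dot\lambda/\lambda)\tau,\qquad\ip{P^{-1}}{\dot\tau}=c.
\]
Since $\ip{P^{-1}}\tau=n-\tr P^{-1}<0$, it follows that $\dot\tau=\zeta$. Thus $D\Psi(\psi,\dot K,X)=\eta$.

It remains to solve \eqref{goal}. As $\det P$ is constant, \eqref{vartau} gives $\ip{P^{-1}}{\Lambda X}=-2\ip\tau{\nabla X}$. Let $c$ be the mean of $\ip{P^{-1}}\eta$ and let $q=\frac12(c-\ip{P^{-1}}\eta)$. The first equation in \eqref{goal} becomes $\ip\tau{\nabla X}=q$.

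For the second, we integrate by parts twice in $\int P_{ij}\nabla_jX^k\nabla_kY^i$, commuting the derivatives of $Y$ and using $\dv P=0$. This gives
\[
\int\ip{P(\nabla X)^T-\nabla_XP}{\nabla Y}=\int(\dv X)\ip P{\nabla Y}-\ip P{R(\cdot,X)Y}.
\]
Since $\dv X=\ip P{\nabla X}-\ip\tau{\nabla X}$, comparison with \eqref{Q} yields
\[
\int\ip{\Lambda X}{\nabla Y}=Q(X,Y)-\int\ip\tau{\nabla X}\ip P{\nabla Y}.
\]
The weak form of the second equation in \eqref{goal} holds automatically for test fields in $\ck$, because $\zeta+\nu\tau$ is traceless and symmetric. Given the first equation, the second is therefore equivalent to
\[
Q(X,Y)-\int\nu\ip\tau{\nabla Y}=\int\ip{\eta+qP}{\nabla Y}\qquad\text{for all }Y\in\X^\infty.
\]

We now return to the metric $h$. Write the right side as $(G,Y)_{L^2(h)}$ with $G\in\X^\infty$. Since $d\mathrm{vol}_{\hh}=\lambda\,d\mathrm{vol}_h$, the two equations read $\mathcal L(X,\nu)=(G,\lambda q)$, and $\lambda q\in\mathcal N$. Lemma \ref{linear} provides the solution. The resulting map $(\varphi,K,\eta)\mapsto(\psi,\dot K,X)$ is a composition of smooth tame maps.
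\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Proposition \ref{unique}, $(\varphi,K)$ is stable, so Proposition \ref{exist} applies. Let $f=w^{-1}$, regarded as a mapping $(M,g)\to(M,h)$. It is the composition of a conformal mapping with the Teichm\"uller mapping $\id:(M,g_{\varphi',K'})\to(M,h)$. So $f$ is a smooth Teichm\"uller mapping of dilation $K'$. It is close to the identity, hence isotopic to it.

If $g$ is close enough to $g_{\varphi,K}$, then $(\varphi',K')$ is uniquely extremal by Proposition \ref{unique}. For $v$ homotopic to the identity with $\K(v)\le K'$, we conclude that $v\circ w\in\Conf$.
\end{proof}

\begin{rmrk}
If $M$ is not homeomorphic to a sphere, the same proof works with (b) replaced by the assumption that $(\varphi,K)$ is stable and uniquely extremal.
\end{rmrk}

\section{Failure of Teichm\"uller's theorem for general data}

We need one algebraic fact. If $\det A>0$ and $S(A^TA)\xi=0$, then
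\begin{equation}\label{rankone}
F_\kappa(A+b\otimes\xi)\ge0\qquad\text{for all }b\in\R^n,\quad\text{where }\kappa=\K_A^n.
\end{equation}
Indeed, the left side is convex in $b$ and vanishes at $b=0$, and by \eqref{Fprime} so does its gradient.

\begin{proof}[Proof of Proposition \ref{fail}]
(1) Since $n\ge3$, a conformal matrix is a limit of nonconformal matrices with $S(A^TA)$ singular. So we may assume that $\sigma=F'_\kappa(A)\ne0$, where $\kappa=\K_A^n$. Let $\xi$ be a unit vector with $S(A^TA)\xi=0$, and let $x_0\in\p\Om$ be a point with normal $\xi$. Choose a homogeneous cubic polynomial map $\psi$ in $x-x_0$ with $\ip\sigma{d\psi}=-|x-x_0|^2$. For $u_0=A+\e\psi$,
\[
F_\kappa(du_0)=-\e|x-x_0|^2+O(\e^2|x-x_0|^4).
\]
For small $\e>0$ we thus have $\K_{u_0}<\K_A$ in $\Om$ and $\K(u_0,\Om)=\K_A$.

A competitor $v\in C^1(\bar\Om,\R^n)$ with the same boundary values has $dv(x_0)=A+b\otimes\xi\ne0$. By \eqref{rankone}, $\K(v,\Om)\ge\K_A$. So if some extremal lies in $C^1(\bar\Om,\R^n)$, then $u_0$ is extremal. In that case all sufficiently small smooth perturbations of $u_0$ supported in a fixed compact subset of $\Om$ are extremal too.

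(2) Let $s=s(x_n)$ be small, smooth, periodic and nonconstant. Set $g=\sum a_i^{-2}dx_i^2$, where
\[
a_1=e^s,\quad a_2=e^{-s},\quad a_i=1\ \ (2<i<n),\quad a_n^2=\frac1{n-1}\sum_{i<n}a_i^2.
\]
In orthonormal frames the differential of the identity is $A=\mathrm{diag}(a_i)$. We have $S(A^TA)e_n=0$, and $\K_{\id}$ is not constant.

An extremal $f$ exists by Lemma \ref{compact}. Suppose that it is unique up to $\Conf$. The elements of $\Conf$ homotopic to the identity are translations, and translations by $a\in\R^{n-1}\times\{0\}$ preserve $g$. So a lift of $f$ satisfies $f(x+a)=f(x)+b(a)$. The map $b$ is continuous and additive and fixes $\mathbb Z^{n-1}\times\{0\}$, so $b(a)=a$. Consequently $df$ has the form $A+b'\otimes e_n$, and \eqref{rankone} gives $\K_f\ge\K_{\id}$ almost everywhere. The identity is therefore extremal. So are its small perturbations supported where $\K_{\id}$ is below its maximum, which is a contradiction.

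(3) Let $M=S^3\times(\R/2\pi\mathbb Z)\times\mathbb T^{n-4}$ with the product metric, where $S^3\subset\mathbb C^2$. Let $f(z,\theta,y)=(e^{i\theta}z,\theta,y)$. The loop $e^{i\theta}I$ is contractible in $SO(4)$, so $f$ is isotopic to the identity, which is conformal. Let $Z$ be the unit Hopf field. Then
\[
df\,df^T=I+Z\otimes\p_\theta+\p_\theta\otimes Z+Z\otimes Z.
\]
This tensor is divergence free, with trace $n+1$ and determinant $1$. So $f$ is a Teichm\"uller mapping with $\lambda=1$ and $\K_f=\sqrt{n+1}$, and it is not extremal. The eigenvalues $1$ and $(3\pm\sqrt5)/2$ differ from $(n+1)/n$, so $\tau_f$ is invertible.
\end{proof}

\appendix
\section{Solvability and tame estimates for a subelliptic Stokes system}

We prove Lemma \ref{linear} by elliptic regularization, in the manner of Kohn and Nirenberg \cite{KN}. Here $\|\cdot\|_s$ is the $H^s$ norm for $h$, and $D=1+\nabla^*\nabla$. The parameters $(\varphi,K)$ range over a small neighborhood of the given point, with $\varphi$ measured in $C^r$ for a fixed large $r$. All constants are uniform on this neighborhood.

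\begin{lemma}\label{sub}
For smooth functions $\nu$,
\begin{equation}\label{sub1}
\|\nu\|_{-1/2}\le C\big(\|\varphi\nabla\nu\|_{-1}+\|\nu\|_{-1}\big).
\end{equation}
For $\nu\in\mathcal N$ the last term can be omitted.
\end{lemma}

\begin{proof}
This is the simplest case of H\"ormander's estimate \cite{Ho}. Fix finitely many vector fields $e_i$ which span every tangent space, and put $V_i=\varphi e_i$. The operator $T=D^{-1/2}[V_i,V_j]$ has order zero, and
\[
\|[V_i,V_j]w\|_{-1/2}^2=(V_jw,V_i^*Tw)-(V_iw,V_j^*Tw)\le C\big(\|V_iw\|_0+\|V_jw\|_0+\|w\|_0\big)^2.
\]
The $V_i$ and their brackets span, uniformly in $\varphi$. Hence $\|w\|_{1/2}\le C(\sum\|V_iw\|_0+\|w\|_0)$. Taking $w=D^{-1/2}\nu$, and noting that $[V_i,D^{-1/2}]$ has order $-1$, we get \eqref{sub1}.

If the second assertion failed on every neighborhood, there would be $\varphi_j\to\varphi$ in $C^r$ and $\nu_j\in\mathcal N$ with $\|\nu_j\|_{-1/2}=1$ and $\|\varphi_j\nabla\nu_j\|_{-1}\to0$. A subsequence converges in $H^{-1}$ to a distribution $\nu$ of mean zero, and $\nu\neq0$ by \eqref{sub1}. But $\nu$ is annihilated by the $V_i$, hence by their brackets, so it is constant. This is a contradiction.
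\end{proof}

\begin{proof}[Proof of Lemma \ref{linear}]
Set
\[
[X,\nu]_k=\|X\|_{k+1}+\|\nu\|_{k-1/2},\qquad|G,q|_k=\|G\|_{k-1}+\|q\|_{k+1/2}.
\]
For $0\le\e\le1$, suppose that $X$ and $\nu$ are smooth and
\begin{equation}\label{reg}
JX+\varphi\nabla\nu=G,\qquad\dv(\varphi X)+\e\nu=q.
\end{equation}
Pairing the first equation with $X$ gives
\[
Q(X,X)+\e\|\nu\|_0^2=(G,X)+(q,\nu)\le\|G\|_{-1}\|X\|_1+\|q\|_{1/2}\|\nu\|_{-1/2}.
\]
The first equation also gives $\|\varphi\nabla\nu\|_{-1}\le\|G\|_{-1}+C\|X\|_1$. Combining these with \eqref{sub1} and $Q(X,X)\ge c\|X\|_1^2-C\|X\|_0^2$, we find
\begin{equation}\label{base}
[X,\nu]_0\le C\big(|G,q|_0+\|X\|_0+\|\nu\|_{-1}\big).
\end{equation}

Next let $(X,\nu)\in\X^\infty\times\mathcal N$ solve
\begin{equation}\label{regP}
\mathcal L(X,\nu)+(0,\e\nu)=(G,q).
\end{equation}
The same computation, now using stability and the second part of Lemma \ref{sub}, gives
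\begin{equation}\label{low}
[X,\nu]_0\le C|G,q|_0.
\end{equation}
Moreover \eqref{reg} holds with $G$ replaced by $G+Z$, where $Z=(I-\Pi)JX$. As $Z$ lies in the finite dimensional space $\ck$, we have $\|Z\|_k\le C_k\|X\|_1$ for all $k$.

Let $k=2m\ge2$. We apply \eqref{base} to $(D^mX,D^m\nu)$, and so we must estimate commutators. Let $\mathcal D$ be a differential operator of order $d$ with coefficients $a$. Since $D$ has scalar principal symbol, $D^m\mathcal Dw-\mathcal DD^mw$ is a sum of terms $\nabla^ja*\nabla^iw$ with $i\le k+d-1$ and $i+j\le k+d$. For $|s|\le1$, multiplication by $C^1$ functions is bounded on $H^s$, so such a term has $H^s$ norm at most $C\|a\|_{C^{j+1}}\|w\|_{i+s}$. By interpolation,
\[
\|D^m\mathcal Dw-\mathcal DD^mw\|_s\le C_k\big(\|a\|_{C^2}\|w\|_{k+d-1+s}+\|a\|_{C^{k+d+1}}\|w\|_s\big).
\]
We use this for $J$ and $\varphi\nabla$ with $s=-1$, and for $\dv(\varphi\,\cdot)$ with $s=\frac12$. The leading terms are $\|X\|_k$, $\|\nu\|_{k-1}$ and $\|X\|_{k+1/2}$, each of which is at most $[X,\nu]_{k-1/2}$. The coefficients are smooth functions of $K$ and the $2$-jet of $\varphi$, so $\|a\|_{C^{k+3}}\le C_k(1+\|\varphi\|_{C^{k+5}})$. Therefore
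\[
[X,\nu]_k\le C_k\Big(|G,q|_k+[X,\nu]_{k-1/2}+\big(1+\|\varphi\|_{C^{k+5}}\big)[X,\nu]_0\Big).
\]
We absorb the middle term by interpolation and use \eqref{low}. Uniformly in $\e$, this gives
\begin{equation}\label{tame}
[X,\nu]_k\le C_k\Big(|G,q|_k+\big(1+\|\varphi\|_{C^{k+5}}\big)|G,q|_0\Big).
\end{equation}

Now let $(G,q)\in\X^\infty\times\mathcal N$ and $\e>0$. Substituting $\nu=\e^{-1}(q-\dv(\varphi X))$ turns \eqref{regP} into a variational problem on $\X\cap H^1$ for the coercive form
\[
Q(X,Y)+\e^{-1}\big(\dv(\varphi X),\dv(\varphi Y)\big).
\]
It has a solution by the Lax--Milgram lemma. The solution is smooth, since it satisfies a strongly elliptic system with smooth right side. By \eqref{tame}, a subsequence of these solutions converges in $C^\infty$ as $\e\to0$. Thus $\mathcal L$ is surjective, and it is injective by \eqref{low}.

Estimate \eqref{tame} says that the family $\mathcal L^{-1}$ is tame. It is continuous by \eqref{tame} and the identity $\mathcal L_1^{-1}-\mathcal L_2^{-1}=\mathcal L_1^{-1}(\mathcal L_2-\mathcal L_1)\mathcal L_2^{-1}$. Finally, if a smooth tame family of linear maps has a continuous tame family of inverses, then the inverses are smooth tame \cite[Theorem II.3.1.1]{H2}.
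\end{proof}

\begin{thebibliography}{99}
\bibitem{Ag} S. Agard, On the extremality of affine mappings with small dilatation, Ann. Acad. Sci. Fenn. Ser. A I Math. 6 (1981), 95--111.
\bibitem{AF} S. Agard and R. Fehlmann, On the extremality and unique extremality of affine mappings in space, Ann. Acad. Sci. Fenn. Ser. A I Math. 11 (1986), 87--110.
\bibitem{Ah} L. V. Ahlfors, On quasiconformal mappings, J. Analyse Math. 3 (1954), 1--58.
\bibitem{Ah2} L. V. Ahlfors, Quasiconformal deformations and mappings in $\R^n$, J. Analyse Math. 30 (1976), 74--97.
\bibitem{An} S. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.
\bibitem{AK} B. Ayanbayev and N. Katzourakis, Vectorial variational principles in $L^\infty$ and their characterisation through PDE systems, arXiv:1812.03378.
\bibitem{CR} L. Capogna and A. Raich, An Aronsson type approach to extremal quasiconformal mappings, J. Differential Equations 253 (2012); arXiv:1011.2988.
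\bibitem{FL} B. Farb and E. Looijenga, Extremal mappings of tori, Teichm\"uller potentials and symmetric-space distance, arXiv:2608.15794.
\bibitem{Fe} R. Fehlmann, Extremal problems for quasiconformal mappings in space, J. Analyse Math. 48 (1987).
\bibitem{GV} F. W. Gehring and J. V\"ais\"al\"a, The coefficients of quasiconformality of domains in space, Acta Math. 114 (1965), 1--70.
\bibitem{Ge} R. Geroch, Limits of spacetimes, Comm. Math. Phys. 13 (1969), 180--193.
\bibitem{GR} M. Gerstenhaber and H. E. Rauch, On extremal quasi-conformal mappings I, II, Proc. Nat. Acad. Sci. U.S.A. 40 (1954).
\bibitem{GM} M. Giaquinta and G. Modica, Non linear systems of the type of the stationary Navier--Stokes system, J. Reine Angew. Math. 330 (1982), 173--214.
\bibitem{H1} R. S. Hamilton, Extremal quasiconformal mappings with prescribed boundary values, Trans. Amer. Math. Soc. 138 (1969), 399--406.
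\bibitem{H2} R. S. Hamilton, The inverse function theorem of Nash and Moser, Bull. Amer. Math. Soc. (N.S.) 7 (1982), 65--222.
\bibitem{Ho} L. H\"ormander, Hypoelliptic second order differential equations, Acta Math. 119 (1967), 147--171.
\bibitem{K} N. Katzourakis, Optimal $\infty$-quasiconformal immersions, arXiv:1206.6039.
\bibitem{KM} N. Katzourakis and R. Moser, Minimisers of supremal functionals and mass-minimising 1-currents, arXiv:2403.06727.
\bibitem{KN} J. J. Kohn and L. Nirenberg, Non-coercive boundary value problems, Comm. Pure Appl. Math. 18 (1965), 443--492.
\bibitem{LF} J. Lelong-Ferrand, Transformations conformes et quasi-conformes des vari\'et\'es riemanniennes compactes, Acad. Roy. Belg. Cl. Sci. M\'em. 39, no. 5 (1971).
\bibitem{LS} T. Liimatainen and M. Salo, $n$-harmonic coordinates and the regularity of conformal mappings, Math. Res. Lett. 21 (2014), 341--361.
\bibitem{Mi} R. Miniowitz, Normal families of quasimeromorphic mappings, Proc. Amer. Math. Soc. 84 (1982), 35--43.
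\bibitem{St} K. Strebel, On the existence of extremal Teichmueller mappings, J. Analyse Math. 30 (1976), 464--480.
\bibitem{T} O. Teichm\"uller, Extremale quasikonforme Abbildungen und quadratische Differentiale, Abh. Preuss. Akad. Wiss. Math.-Nat. Kl. 1939, no. 22.
\bibitem{V} J. V\"ais\"al\"a, Lectures on $n$-dimensional quasiconformal mappings, Lecture Notes in Math. 229, Springer, 1971.
\bibitem{Y} J. W. York, Conformally invariant orthogonal decomposition of symmetric tensors on Riemannian manifolds and the initial-value problem of general relativity, J. Math. Phys. 14 (1973), 456--464.
\bibitem{Z} K. Zhang, Energy minimizers in nonlinear elastostatics and the implicit function theorem, Arch. Rational Mech. Anal. 114 (1991), 95--117.
\end{thebibliography}

\end{document}
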